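\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Non-degeneracy of the Vassiliev spectral sequences]{Non-degeneracy of the Vassiliev spectral sequences\\ for links in dimensions greater than 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\kk}{\Bbbk}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\allowdisplaybreaks[1]

\begin{document}
\begin{abstract}
We prove that the mod 2 Vassiliev spectral sequence for the space of $n$-component links in $\R^d$ does not degenerate at the first page if $d\geq 4$ and $n>d$. So the version for links of Vassiliev's stable splitting conjecture is false in every dimension greater than 3.
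\end{abstract}
\maketitle

\section{Introduction}
The resolutions of a singular link in $\R^d$ with $k$ double points form a family of links parametrized by $(S^{d-3})^k$. A weight system of order $k$ is called integrable in dimension $d$ if it records the values of a cohomology class of the space of links on these families (details are in section \ref{Spreliminary}).

Weight systems form one edge of the first page of Vassiliev's spectral sequence for the cohomology of a space of knots \cite{V1,V2}. This sequence converges when $d\geq 4$. Vassiliev conjectured that it degenerates at the first page and, more strongly, that the filtration defining it splits stably (see \cite{V2} and the introduction of \cite{M2}). A splitting would give degeneracy over every field. In characteristic zero, weight systems are integrable \cite{Kon,CCL}, and P. Lambrechts, V. Turchin and I. Voli\'c \cite{LTV} deduced the degeneracy for long knots with $d\geq 4$ from the formality of the little balls operads.

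Vassiliev's construction and conjectures make equal sense for links. The formality argument extends to long links \cite{Tso}, and weight systems for classical braids are integrable over any abelian group \cite{Hut}. Less is known for knots and links in positive characteristic. P. Boavida de Brito and G. Horel \cite{BH} showed that many differentials of the closely related Sinha spectral sequence vanish. Non-zero differentials have been found by computer for $d=3$, where convergence is not known. T. Stanford \cite{Sta} found one mod 2 for string links with two strands. A. Marino and P. Salvatore \cite{MS} found one in the mod 2 Sinha sequence for long knots (see \cite{M3} for the comparison of the two sequences), and asked what happens in higher dimensions. We know of no earlier example with $d\geq 4$, for knots or for links.

We settle the degeneracy and splitting problems for links with sufficiently many components in all of these dimensions.
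\begin{thm}\label{Tmain}
Let $d\geq 4$ and $n\geq d+1$. For infinitely many $k$, there is an $\F$-valued weight system of order $k$ on $n$ circles which is not integrable in dimension $d$. In particular, the mod 2 Vassiliev spectral sequence for $n$-component links in $\R^d$ does not degenerate at the $E_1$-page, and the filtration defining it does not split stably.
\end{thm}
The theorem does not decide the case of knots, which is the one Vassiliev stated. It shows that a proof in that case would have to use a property of knots which links do not share. No machine computation is involved.

The proof has a parallel in S. Moriya's work on the framed little balls operads \cite{M1}. He identifies a differential with an obstruction of Massey type, and shows that it is non-zero in a simpler model made of spheres and diagonal maps. He uses the differential to detect the obstruction, while we go in the opposite direction. Closed braids give a map from the free loop space of a configuration space $Y$ to the space of links. A $d$-fold Massey power in the cohomology of $Y$ produces combinations of chord diagrams whose resolution cycles already bound among closed braids (section \ref{Sobstruction}). Our simpler model is the associated graded algebra of the cochains of $Y$ for the filtration of B. Totaro \cite{Tot}. There the Massey power can be written down with cup-$i$ products, and it is non-zero because $Sq^0$ is the identity (section \ref{Snonvanishing}).

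A non-zero Massey power is not sufficient, since the resulting chord diagrams could be consequences of the four-term relation. We detect them by weight systems coming from two-dimensional modules over the Weyl algebra in characteristic 2. The necessary traces are computed by diagonalizing Gaudin Hamiltonians.

Related obstructions in the plane are studied in \cite{Sal1,Sal2,M2}. In particular, Salvatore \cite{Sal1} proved that the configuration space of four points in $\R^2$ is not formal in characteristic 2. Our space $Y$ is equivalent to that of $d+1$ points in $\R^{d-1}$.

\section{Preliminary}\label{Spreliminary}
This section fixes the notation and collects the standard facts we use.
\begin{itemize}
\item We fix $d\geq 4$ and put $m=d-2$. All rings have characteristic 2, so there are no signs. Coefficients are in $\F$ unless we extend them. We put $\kk=\overline{\mathbb{F}}_2$ and let $K$ be an algebraic closure of $\kk((\eps))$.

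\item Let $\Lk_n$ be the space of smooth embeddings of $n$ ordered circles in $\R^d$. Let $\D_k$ be the vector space freely spanned by the chord diagrams with $k$ chords on $n$ ordered oriented circles. A \textit{weight system} of order $k$ is a linear function on $\D_k$ satisfying the four-term and one-term relations (see \cite{BN}). Realize a diagram $D$ by an immersion with $k$ double points, at each of which the two branches have distinct tangents. Pushing one branch off the other in the directions normal to both gives a map $(S^{d-3})^k\to\Lk_n$. Its mod 2 homology class depends only on $D$, because the space of realizations is connected. So we have a linear map
\[
r:\D_k\longrightarrow H_{k(d-3)}(\Lk_n).
\]
A weight system is \textit{integrable in dimension $d$} if it has the form $\langle u,r(-)\rangle$ for a cohomology class $u$, that is, if it vanishes on the kernel of $r$.

\item We need only the following property of the Vassiliev spectral sequence \cite{V1,V2}. Its $E_1$-term of order $k$ and total degree $k(d-3)$ is the space of weight systems of order $k$. If a weight system $w$ survives, a cohomology class which it represents takes the value $w(D)$ on $r(D)$. So a non-integrable weight system supports a non-zero differential.

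\item Put $M=\R^{d-1}-\{0\}$. Let $Y\subset M^d$ be the space of configurations $(p_1,\dots,p_d)$ of distinct points, and set $p_0=0$. The space $Y$ is simply connected. Its cohomology $A=H^*(Y)$ is the commutative algebra generated by classes $g_{ij}=g_{ji}$ of degree $m$ ($0\leq i\neq j\leq d$) with the relations
\[
g_{ij}^2=0,\qquad g_{ij}g_{jk}+g_{jk}g_{ki}+g_{ki}g_{ij}=0
\]
(see \cite{Coh}). We call $A_l=H^{lm}(Y)$ the part of \textit{weight} $l$. The $g_{ij}$ with $i,j\geq 1$ generate a subalgebra $G$, the cohomology of the configuration space of $d$ points in $\R^{d-1}$. It is a direct sum $\bigoplus_\pi G_\pi$ over the partitions $\pi$ of $\{1,\dots,d\}$, where $G_\pi$ is spanned by the monomials whose graphs are forests with components $\pi$. Monomials whose graphs contain a cycle are zero.

\item Let $T$ be the free associative algebra on symbols $t_{ij}=t_{ji}$ ($0\leq i\neq j\leq d$). A word of length $k$ is a horizontal chord diagram on $d+1$ strands. Closing the strands gives an element of $\D_k$ for $n=d+1$, and we denote this operation by $\cl$. A smooth free loop in $Y$ gives the link with components $s\mapsto (s,p_i(s))$, $0\leq i\leq d$, in $S^1\times\R^{d-1}\subset\R^d$. So we have maps
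\begin{equation}\label{EQclosure}
T\longrightarrow H_*(\Omega Y)\longrightarrow H_*(LY)\longrightarrow H_*(\Lk_{d+1}).
\end{equation}
The first is the algebra map sending $t_{ij}$ to the class of degree $d-3$ adjoint to the spherical class dual to $g_{ij}$. This class is represented by the resolutions of a braid with one double point between the strands $i$ and $j$. Hence the composition (\ref{EQclosure}) is $r\circ\cl$.

\item A \textit{minimal model} of a dg algebra is a quasi-isomorphic $A_\infty$-structure $\mu_2,\mu_3,\dots$ on its cohomology \cite{Kad}. Take a strictly unital minimal model $A$ of the cochains of $Y$. By the theorems of Adams \cite{Ada} and Jones \cite{Jon}, the bar construction of $A$ computes the coalgebra $H^*(\Omega Y)$, and the normalized Hochschild complex, spanned by the symbols $a_0[a_1|\cdots|a_s]$, computes $H^*(LY)$. The restriction to $\Omega Y$ is induced by applying the augmentation to $a_0$. Consequently, let $u$ be a Hochschild cycle of degree $k(m-1)$. Then its component in $1\otimes A_1^{\otimes k}$, regarded as a function on words of length $k$, is the pullback of the class of $u$ to $T$.

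\item A \textit{Weyl algebra} has generators $X_i,P_i$ which commute except for $[P_i,X_i]=1$. The squares of the generators generate its center. With one pair $X,P$, each central character over $K$ belongs to a unique simple module, which has dimension 2. On this module $XP$ has two eigenvalues, the roots of $\xi^2+\xi=X^2P^2$, and
\begin{equation}\label{EQtraces}
\tr 1=\tr X=\tr P=0,\qquad \tr XP=1.
\end{equation}
With several pairs, the simple modules are tensor products of these.

\item Let $\mathfrak g$ be the Lie algebra with basis $E,F,N,Z$, where $Z$ is central and $[N,E]=E$, $[N,F]=F$, $[E,F]=Z$. The symmetric tensor
\[
\mathbf t=E\otimes F+F\otimes E+N\otimes Z+Z\otimes N
\]
is invariant. For a scalar $c_i$, the assignment $(E,F,N,Z)\mapsto(X_i,c_iP_i,X_iP_i,c_i)$ is a Lie algebra map to the Weyl algebra. Given $c_0,\dots,c_d\in K$, the image of $\mathbf t$ in the $i$-th and $j$-th factors is
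\begin{equation}\label{EQrho}
\rho(t_{ij})=(c_jX_i+c_iX_j)(P_i+P_j).
\end{equation}
This defines an algebra map $\rho$ on $T$. As $\mathbf t$ is invariant, $\rho$ respects the \textit{braid relations} $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct $i,j,k,l$.
\end{itemize}

The first lemma is the usual comparison of Massey products with minimal models, in the form we need.
\begin{lem}\label{Lmassey}
Let $(C,\delta)$ be a dg algebra whose cohomology lies in degrees divisible by $m$, and choose a minimal model of it. Let $B$ be an algebra. Suppose that elements $\tau_l\in C^{l(m-1)+1}\otimes B$ $(1\leq l\leq d-1)$ satisfy $\delta\tau_l=\sum_{i+j=l}\tau_i\tau_j$, and let $\omega$ be the class of $\tau_1$. Then the class of $o=\sum_{i+j=d}\tau_i\tau_j$ is $\mu_d(\omega,\dots,\omega)+[\omega,\beta]$ for some $\beta\in H^*(C)\otimes B$.
\end{lem}
\begin{proof}
Put $\tau=\sum\tau_lh^l$, where $h^{d+1}=0$. Then $\delta\tau+\tau^2=oh^d$. Choose an $A_\infty$-morphism $f$ from $C$ to the minimal model which induces the identity, and put $\tau'=\sum_jf_j(\tau,\dots,\tau)$. The morphism equations give $\sum_j\mu_j(\tau',\dots,\tau')=f_1(o)h^d$. The coefficient of $h^l$ in $\tau'$ has degree $l(m-1)+1$, so it vanishes for $2\leq l\leq m$. Let $\beta$ be the coefficient of $h^{m+1}$ and compare the coefficients of $h^d$.
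\end{proof}

We now introduce the simpler model. Let $\Sph$ be the simplicial sphere $\Delta^m/\partial\Delta^m$. Let $\Sph^\pi\subset\Sph^d$ be the diagonal on which the coordinates in each block of $\pi$ agree. Using normalized cochains, we put
\[
R=\bigoplus_\pi G_\pi\otimes C^*(\Sph^\pi).
\]
To multiply two elements, we multiply in $G$ and take the cup product of the restrictions to the intersection of the two diagonals. The subalgebra $G$ is central in $R$. Let $x\in C^m(\Sph)$ be the generator, and let $x_i\in C^m(\Sph^d)\subset R$ be its pullback by the $i$-th projection.

Let $F_jA$ be the span of the monomials having at most $j$ factors which are not of the form $g_{0i}$. The next lemma is a multiplicative form of the description of the Leray spectral sequence in \cite{Tot}.
\begin{lem}\label{Lfiltered}
The cochains of $Y$ have a strictly unital minimal model $(A,\mu_j)$ whose operations preserve the filtration $F$, such that $(\gr A,\gr\mu_j)$ is a minimal model of $R$. The classes of $g_{ij}$ $(i,j\geq 1)$ and $g_{0i}$ in $\gr A$ correspond to the classes of $g_{ij}$ and $x_i$ in $H^*(R)$.
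\end{lem}
\begin{proof}
Let $\mathcal G$ denote the total complex of the cosimplicial Godement resolution \cite{God}. The functor $\Gamma\mathcal G$ is exact, computes hypercohomology, and sends sheaves of dg algebras to dg algebras. For a manifold, $\Gamma\mathcal G\F$ is joined to the singular cochains by a natural chain of quasi-isomorphisms of dg algebras. Let $\mathcal C$ be the direct image of $\mathcal G\F$ under $Y\subset M^d$. Then $C=\Gamma\mathcal G\mathcal C$ is a model of the cochains of $Y$. Canonical truncation gives a multiplicative filtration $F_jC=\Gamma\mathcal G(\tau_{\leq jm}\mathcal C)$, which is finite in each degree.

Consider a point of $M^d$ whose equal coordinates define the partition $\sigma$. Near this point, $Y$ is a product of configuration spaces of balls. Its cohomology is the sum of the $G_\pi$ with $\pi$ refining $\sigma$, and the other $G_\pi$ restrict to zero. So the cohomology sheaf of $\mathcal C$ is $\mathcal H=\bigoplus_\pi G_\pi\otimes(\F)_{M^\pi}$ as a sheaf of algebras. The projection of the associated graded sheaf onto $\mathcal H$ is a multiplicative quasi-isomorphism. Since $M\simeq|\Sph|$, it follows that $\gr C$ and $R$ are quasi-isomorphic dg algebras.

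The algebra $H^*(R)$ is generated by the $g_{ij}$ in filtration 1 and the $x_i$ in filtration 0. It lies in degrees divisible by $m\geq 2$. So the spectral sequence of $C$ degenerates and the induced filtration of $A$ is $F$. By the degeneracy, the augmentation ideal of $C$ at a point of $Y$ has a filtered contraction onto its cohomology. We apply the homotopy transfer formulas and adjoin the unit. These formulas are compositions of the product and the maps of the contraction, so they preserve the filtration and commute with $\gr$.
\end{proof}

We fix this minimal model. The rest of the paper proves the following statement.
\begin{thm}\label{Tkernel}
Let $n=d+1$. For infinitely many $k$, there are an element $\kappa\in\D_k\otimes K$ and a $K$-valued weight system $w$ with $r(\kappa)=0$ and $w(\kappa)\neq 0$.
\end{thm}
This implies Theorem \ref{Tmain}. Indeed, the kernel of $r$ and the space of weight systems commute with extension of scalars, so some $\F$-valued weight system is non-zero on the kernel of $r$. For larger $n$, we add distant trivial components, and extend $w$ by zero on the diagrams with a chord ending on one of them.

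\section{Non-vanishing of a Massey power of the configuration space}\label{Snonvanishing}
The Massey power in question is
\[
\Xi=\mu_d(\omega,\dots,\omega)\in A_{d-1}\otimes T,\qquad\text{where}\quad\omega=\sum_{0\leq i<j\leq d}g_{ij}\otimes t_{ij}.
\]
We first compute its counterpart in $R$. Let $B$ be a $\kk$-algebra with elements $\bar t_{ij}=\bar t_{ji}$ and $\eta_i$ $(1\leq i\neq j\leq d)$, and let $\bar c_1,\dots,\bar c_d\in\kk$. We assume that the $\bar t_{ij}$ satisfy the braid relations, that the $\eta_i$ commute, that any product of three of the $\eta_i$ is zero, and that
\begin{equation}\label{EQB}
[\bar t_{ij},\eta_i]=\bar c_j\eta_i+\bar c_i\eta_j,\qquad[\bar t_{ij},\eta_k]=0\quad(k\neq i,j).
\end{equation}
For a non-empty set $I\subset\{1,\dots,d\}$, we put
\[
\theta_I=\sum_{i\in I}\eta_i\prod_{j\in I-\{i\}}\bar c_jg_{ij}\ \in G\otimes B.
\]
For $S=\{s_1<s_2<\cdots\}$ we write $S'=\{s_1,s_3,\dots\}$ and $S''=\{s_2,s_4,\dots\}$.

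\begin{lem}\label{Lsimple}
Let $\bar\omega=\sum_{1\leq i<j}g_{ij}\bar t_{ij}+\sum_ix_i\eta_i\in H^*(R)\otimes B$. Modulo a commutator with $\bar\omega$, the element $\gr\mu_d(\bar\omega,\dots,\bar\omega)$ is equal to
\begin{equation}\label{EQmassey}
\sum_{|S|=d-1}x_{s_1}\Bigl(\sum_{k\in S''}\theta_{S'\cup\{k\}}\theta_{S''}+\sum_{k\in S'}\theta_{S'}\theta_{S''\cup\{k\}}\Bigr).
\end{equation}
\end{lem}
\begin{proof}
In $R\otimes B$, put $\omega_0=\sum g_{ij}\bar t_{ij}$ and $\omega_1=\sum x_i\eta_i$. The braid relations and the relations of $G$ give $\omega_0^2=0$. As $g_{ij}x_i=g_{ij}x_j$ in $R$, the relations (\ref{EQB}) give $[\omega_0,\omega_1]=0$. For $k\notin I$ we have
\[
\sum_{i\in I}g_{ik}\prod_{j\in I-\{i\}}g_{ij}=\prod_{j\in I}g_{jk}.
\]
This follows by induction on $I$: multiply by $g_{lk}$, substitute $g_{ik}g_{lk}=g_{il}(g_{ik}+g_{lk})$, and use the identity once more with $l$ in place of $k$. Also $g_{ij}\theta_I=0$ for $i,j\in I$. Together with (\ref{EQB}), these facts give
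\begin{equation}\label{EQtheta}
[\omega_0,\theta_I]=\sum_{k\notin I}\theta_{I\cup\{k\}}.
\end{equation}

Using Steenrod's cup-$l$ products \cite{Ste}, we put
\[
\langle I,J\rangle_l=\theta_I\theta_J\,(x_i\cup_lx_j)\qquad(i\in I,\ j\in J).
\]
This does not depend on $i$ and $j$, since multiplication by $\theta_I$ restricts cochains to the diagonal of $I$. For $l\geq 1$ we have
\begin{equation}\label{EQcup}
\begin{split}
\delta\langle I,J\rangle_l&=\langle I,J\rangle_{l-1}+\langle J,I\rangle_{l-1},\\
[\omega_0,\langle I,J\rangle_l]&=\sum_{k\notin I}\langle I\cup\{k\},J\rangle_l+\sum_{k\notin J}\langle I,J\cup\{k\}\rangle_l.
\end{split}
\end{equation}
In $C^*(\Sph)$, the cochain $x\cup_lx$ is zero for $l<m$ by its degree, and $x\cup_mx=Sq^0x=x$. Hence, if $I$ and $J$ have a common element $k$,
\begin{equation}\label{EQoverlap}
\langle I,J\rangle_l=0\quad(l<m),\qquad\langle I,J\rangle_m=x_k\theta_I\theta_J.
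\end{equation}

We define
\[
\tau_1=\omega_0+\omega_1,\qquad\tau_l=\sum_{|S|=l}\langle S',S''\rangle_{l-1}\quad(2\leq l\leq d).
\]
The degree of $\tau_l$ is $l(m-1)+1$, and $\delta\tau_2=\omega_1^2=\tau_1^2$. For $l\geq 2$, the sum $\sum_{i+j=l+1}\tau_i\tau_j$ equals $[\omega_0,\tau_l]$, since its other terms contain at least three of the $\eta_i$.

Expand $[\omega_0,\tau_l]$ by (\ref{EQcup}), and consider first the terms $\langle I,J\rangle_{l-1}$ with $I\cap J=\emptyset$. Reading $I\cup J$ in increasing order gives a word of length $l+1$ in the letters $I$ and $J$. The coefficient of $\langle I,J\rangle_{l-1}$ is the number of ways to delete one letter so as to leave $IJIJ\cdots$. This number is 1 for each of the two alternating words, and it is 0 or 2 for any other word. (This is the count in Ky Fan's lemma \cite{Fan}.) So these terms add up to $\delta\tau_{l+1}$. By (\ref{EQoverlap}), the terms with $I\cap J\neq\emptyset$ vanish for $l\leq d-2$, and they add up to (\ref{EQmassey}) for $l=d-1$. The claim follows from Lemmas \ref{Lmassey} and \ref{Lfiltered}.
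\end{proof}

Next we choose the coefficients which detect (\ref{EQmassey}). Take distinct elements $z_1,\dots,z_d$, $w_1,\dots,w_{d-1}$ of $\kk$ and an element $\gamma\in\kk-\F$. Put $z_0=1/\eps$ and $w_d=\gamma/\eps$. We define the scalars $c_i$ in (\ref{EQrho}) by
\[
f(\xi)=\frac{\prod_{a=1}^d(\xi+w_a)}{\prod_{i=0}^d(\xi+z_i)}=\sum_{i=0}^d\frac{c_i}{\xi+z_i}.
\]
They are non-zero and their sum is 1. For $1\leq a\leq d$, we put
\[
u_{ia}=\frac{c_i}{w_a+z_i},\qquad v_{ija}=\frac1{w_a+z_i}+\frac1{w_a+z_j},
\]
so that $\sum_{i=0}^du_{ia}=0$. We change the generators of the Weyl algebra by
\[
Y_0=\sum_{i=0}^dX_i,\qquad Y_a=\frac1{f'(w_a)}\sum_{i=0}^d\frac{X_i}{w_a+z_i}\quad(1\leq a\leq d).
\]
The inverse substitution is $X_i=c_iY_0+\sum_{a\geq 1}u_{ia}Y_a$, because $\sum_iu_{ia}/(w_b+z_i)$ is $f'(w_a)$ for $a=b$ and zero otherwise. Let $Q_0,\dots,Q_d$ be the linear combinations of the $P_i$ dual to $Y_0,\dots,Y_d$. Then (\ref{EQrho}) becomes
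\begin{equation}\label{EQmodes}
\rho(t_{ij})=c_ic_j\Bigl(\sum_{a=1}^dv_{ija}Y_a\Bigr)\Bigl(\sum_{a=1}^d\frac{v_{ija}}{f'(w_a)}Q_a\Bigr).
\end{equation}
So $\rho$ takes values in the Weyl algebra $\W$ over $K$ generated by the $Y_a,Q_a$ with $a\geq 1$. The monomials $Y^\alpha Q^\beta$ form a basis of $\W$. Let $\psi:\W\to K$ be the coefficient of $Y_1^2Q_d^2$.

Let $\Lambda$ be the exterior algebra over $K$ on $e_1,\dots,e_d$, and put $e_0=0$. The logarithmic forms
\[
\Phi(g_{ij})=\frac{e_i+e_j}{z_i+z_j}
\]
satisfy the relations of $A$, so they define an algebra map $\Phi:A\to\Lambda$. The components of $(\Phi\otimes 1)(\omega)$ are the Gaudin Hamiltonians (see \cite{AFV}). Part 1 of the next lemma is the simplest case of their diagonalization by the Bethe ansatz (see \cite{RV}).

\begin{lem}\label{Lnonzero}
\begin{itemize}
\item[(1)] We have $(\Phi\otimes\rho)(\omega)=\sum_{a=1}^d\lambda_a\otimes Y_aQ_a$, where the elements $\lambda_a=\sum_iu_{ia}e_i$ are linearly independent.
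\item[(2)] The element $(\Phi\otimes\psi\rho)(\Xi)\in\Lambda^{d-1}$ is not zero.
\end{itemize}
\end{lem}
\begin{proof}
Both sides of the equation in part 1 are linear vector fields, so it suffices to compare their commutators with each $X_i$. As $c_ic_jv_{ija}=(z_i+z_j)u_{ia}u_{ja}$, the left hand side gives
\[
\sum_{j\neq i}\frac{e_i+e_j}{z_i+z_j}(c_jX_i+c_iX_j)=\sum_a\sum_j(e_i+e_j)u_{ia}u_{ja}Y_a=\sum_a\lambda_au_{ia}Y_a,
\]
and so does the right hand side. The independence follows from Cauchy's determinant.

For part 2 we reduce modulo $\eps$, and a bar denotes the reduction. The $c_i$ and the $f'(w_a)$ with $a<d$ are units of $\kk[[\eps]]$, and $f'(w_d)$ is $\eps^2$ times a unit. For $i,j\geq 1$ and $a<d$, we have $v_{ija}\in\kk$ and
\[
v_{ijd}=O(\eps^2),\qquad v_{0ia}=\frac1{w_a+z_i}+O(\eps),\qquad v_{0id}=\frac{\eps}{\gamma(\gamma+1)}+O(\eps^2).
\]
By (\ref{EQmodes}), the elements $\rho(t_{ij})$ and $\eps\rho(t_{0i})$ have coefficients in $\kk[[\eps]]$. Let $\bar t_{ij}$ and $\eta_i$ be their reductions. They do not involve $Y_d$, and
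\[
\eta_i=\zeta\Bigl(\sum_{a<d}\bar u_{ia}Y_a\Bigr)Q_d
\]
with a constant $\zeta\in\kk^\times$ independent of $i$. So they lie in the $\kk$-algebra generated by $Y_1,\dots,Y_{d-1}$, $Q_1,\dots,Q_d$, in which $Q_d$ is central. Let $B$ be its quotient by $Q_d^3$. The sum in parentheses is the reduction of $X_i+c_iY_0$, and $Y_0$ commutes with $\W$. So (\ref{EQB}) follows from (\ref{EQrho}), and $B$ satisfies all the assumptions of Lemma \ref{Lsimple}. The coefficient $\psi$ is defined on $B$.

As $\Phi(g_{0i})=\eps e_i+O(\eps^2)$, the map $\eps^{j-l}\Phi$ has coefficients in $\kk[[\eps]]$ on $F_jA_l$. Its reductions form an algebra map $\bar\Phi$ on $\gr A$, with $\bar\Phi(g_{ij})=\Phi(g_{ij})$ and $\bar\Phi(x_i)=e_i$. Consider a term of $\Xi$ whose word has $l$ letters of the form $t_{0i}$. Its coefficient lies in $F_{d-l}A_{d-1}$, so $\Phi$ of the coefficient is $O(\eps^{l-1})$, while $\rho$ of the word is $O(\eps^{-l})$. Therefore $\eps(\Phi\otimes\psi\rho)(\Xi)$ has coefficients in $\kk[[\eps]]$, and its reduction is
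\[
(\bar\Phi\otimes\psi)\bigl(\gr\mu_d(\bar\omega,\dots,\bar\omega)\bigr).
\]
By part 1, we have $(\bar\Phi\otimes 1)(\bar\omega)=\sum_{a<d}\bar\lambda_a\otimes Y_aQ_a$. Since $[Y_aQ_a,Y^\alpha Q^\beta]=(\alpha_a+\beta_a)Y^\alpha Q^\beta$, the map $\bar\Phi\otimes\psi$ vanishes on commutators with $\bar\omega$. By Lemma \ref{Lsimple}, it remains to evaluate this map on (\ref{EQmassey}).

Write $u_i=\bar u_{i1}$, $u_I=\prod_{i\in I}u_i$ and $e_I=\prod_{i\in I}e_i$. The element $\Omega_I=\prod_{j\in I-\{i\}}(e_i+e_j)$ does not depend on $i\in I$. By partial fractions, the coefficient of $Y_1Q_d$ in $(\bar\Phi\otimes 1)(\theta_I)$ is
\[
\zeta\sum_{i\in I}\frac{\bar c_i}{w_1+z_i}\prod_{j\in I-\{i\}}\frac{\bar c_j}{z_i+z_j}\ \Omega_I=\zeta u_I\Omega_I.
\]
If $I\cup J=S$ and $I\cap J=\{k\}$, then $u_Iu_J=u_ku_S$ and $e_{s_1}\Omega_I\Omega_J=e_S$. Moreover $u_1+\dots+u_d=0$, since $u_{01}=O(\eps)$. So the value on (\ref{EQmassey}) is
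\[
\zeta^2\sum_{|S|=d-1}\Bigl(\sum_{k\in S}u_k\Bigr)u_Se_S=\zeta^2u_1\cdots u_d\sum_{|S|=d-1}e_S,
\]
which is not zero.
\end{proof}

\section{An obstruction to integration and proof of Theorem \ref{Tkernel}}\label{Sobstruction}
We now turn the Massey power into relations among resolution cycles.
\begin{defi}\label{Dobstruction}
Let $\varphi$ be an algebra map from $A$ to the exterior algebra over $K$ on $y_1,\dots,y_{d-1}$ which sends each $g_{ij}$ to a linear form. Let $H\in T\otimes K$ be the coefficient of $y_1$ in $(\varphi\otimes 1)(\omega)$. Let $\nu\in T\otimes K$ be the coefficient of $y_1\cdots y_{d-1}$ in $(\varphi\otimes 1)(\Xi)$. For $q\geq 0$, we call
\[
\kappa_q=\sum_{i=0}^{2q}H^i\nu H^{2q-i}
\]
the $q$-th \textit{obstruction element} of $\varphi$. It is a combination of words of length $2q+d$.
\end{defi}

\begin{lem}\label{Lobstruction}
The image of $\kappa_q$ in $H_*(LY;K)$ is zero. In particular, $r(\cl\kappa_q)=0$.
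\end{lem}
\begin{proof}
Put $k=2q+d$, and let $u$ be a cycle of degree $k(m-1)$ in the Hochschild complex of $A$. We must show that its class vanishes on $\kappa_q$. A symbol $a_0[a_1|\cdots|a_s]$ of total weight $l$ has degree $lm-s$, and $s\leq l$. So $u=u_k+u_{k-1}+\cdots$, where $u_l$ has weight $l$ and $u_k\in 1\otimes A_1^{\otimes k}$. By its degree, $\mu_j$ is zero unless $j=2+im$ for some $i$, and then it lowers the weight by $i$. Let $b_j$ be the part of the Hochschild differential defined by $\mu_j$. The component of weight $k-1$ of the cycle condition is
\begin{equation}\label{EQcycle}
b_2u_{k-1}+b_du_k=0.
\end{equation}

Write $\varphi=\alpha+y_1\partial$, where $\alpha$ and $\partial$ take values in the commutative algebra generated by $y_2,\dots,y_{d-1}$. Then $\alpha$ is an algebra map and $\partial(ab)=\partial(a)\alpha(b)+\alpha(a)\partial(b)$. We define
\[
\Pi(a_0[a_1|\cdots|a_s])=\text{the coefficient of }y_2\cdots y_{d-1}\text{ in }\alpha(a_0)\partial(a_1)\cdots\partial(a_s).
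\]
The Leibniz rule gives $\Pi b_2=0$, so $\Pi(b_du_k)=0$ by (\ref{EQcycle}). As the model is strictly unital, $b_d$ acts on $u_k$ by applying $\mu_d$ to $d$ consecutive entries inside the brackets. On an entry $g_{ij}$, the map $\partial$ gives the coefficient of $t_{ij}$ in $H$. On the entry produced by $\mu_d$, it gives $y_2\cdots y_{d-1}$ times the coefficient of the corresponding word in $\nu$. Hence $\Pi(b_du_k)=\langle u_k,\kappa_q\rangle$. This is the value of the class of $u$ on $\kappa_q$, as recalled in section \ref{Spreliminary}. The last claim follows from (\ref{EQclosure}).
\end{proof}

The next lemma supplies the weight systems. It is the Lie algebra construction of \cite{BN} with one circle cut open, a standard device for modules of dimension zero in the ground field (see \cite{GPT}).
\begin{lem}\label{Lweight}
For each simple $\W$-module $V$ and each $k$, there is a $K$-valued weight system $w$ on $d+1$ circles such that $w(\cl\beta)=c_0\tr_V\rho(\beta)$ for all words $\beta\in T$ of length $k$.
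\end{lem}
\begin{proof}
Let $V'$ be a simple module over the Weyl algebra of $Y_0,Q_0$. Then $V'\otimes V$ is a simple module over the Weyl algebra of all the $X_i,P_i$. So it has the form $V_0\otimes\dots\otimes V_d$, where $V_i$ is simple for the pair $X_i,P_i$. As $c_i\neq 0$, each $V_i$ is also a simple $\mathfrak g$-module.

Given a chord diagram $D$, cut the $0$-th circle at a point. Place $\mathbf t$ on each chord, multiply along the $i$-th component in $\operatorname{End}(V_i)$, and take the trace for each $i\geq 1$. The result is a $\mathfrak g$-endomorphism of $V_0$, hence a scalar $w'(D)$. It does not depend on the cut. To see this, write $\mathbf t=\sum t'\otimes t''$ and remove the first chord end on the cut circle. The rest of the diagram is a $\mathfrak g$-linear map $\phi:\mathfrak g\to\operatorname{End}(V_0)$. Moving the chord end to the last position changes the value by $\sum[t',\phi(t'')]=\phi(\sum[t',t''])=0$. The invariance of $\mathbf t$ gives the four-term relation for $w'$.

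A chord with adjacent ends on the $i$-th circle multiplies $w'$ by $c_i$, since $\sum t't''=Z$. To obtain the one-term relation, we put
\[
w(D)=\sum_J\Bigl(\prod_{j\in J}c_{i(j)}\Bigr)w'(D-J).
\]
Here $J$ runs over the sets of chords each having both ends on one circle, and $i(j)$ is the circle of the chord $j$. If $D$ has a chord with adjacent ends, the terms with and without it cancel. The four-term relation still holds, because the terms in which one of its two distinguished chords is deleted cancel in pairs. So $w$ is a weight system, and it agrees with $w'$ on $\cl\beta$.

By (\ref{EQtraces}), $w'(\cl\beta)$ is the trace of $X_0P_0\,\rho(\beta)$ on $V'\otimes V$. We have $X_0\in c_0Y_0+\W$ and $P_0\in Q_0+\W$. Applying (\ref{EQtraces}) to $V'$, we see that this trace is $c_0\tr_V\rho(\beta)$.
\end{proof}

\begin{rem}
The monomial $Y_1^2Q_d^2$ acts by zero on polynomials in the $Y_a$, since second derivatives $\partial^2/\partial Y_d^2$ vanish in characteristic 2. So this term of $\Xi$ is invisible in the polynomial representation, which comes from characteristic zero. This is why we allow modules with arbitrary central characters.
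\end{rem}

\begin{proof}[Proof of Theorem \ref{Tkernel}]
Regard the elements of $\Lambda$ as alternating forms on $K^d$. We choose vectors $b_1,\dots,b_{d-1}\in K^d$ on which the form $(\Phi\otimes\psi\rho)(\Xi)$ is non-zero, and such that $\lambda_1(b_1),\dots,\lambda_d(b_1)$ are linearly independent over $\F$. This is possible because, by Lemma \ref{Lnonzero}, both conditions define non-empty Zariski open sets. Let $\varphi$ be the composition of $\Phi$ with the substitution $e_i\mapsto\sum_se_i(b_s)y_s$. The elements of Definition \ref{Dobstruction} then satisfy
\[
\rho(H)=\sum_{a=1}^d\lambda_a(b_1)Y_aQ_a,\qquad\psi(\rho(\nu))\neq 0.
\]

Let $\W^{ev}$ be the span of the monomials $Y^\alpha Q^\beta$ with $\alpha\equiv\beta\bmod 2$. It is the commutative algebra generated by the $Y_a^2$, $Q_a^2$ and $Y_aQ_a$, and it is a domain because $\W$ is. Let $\nu^{ev}$ be the part of $\rho(\nu)$ formed by these monomials. It is not zero, since $\psi(\rho(\nu))\neq 0$. By the Nullstellensatz, there is a character $\chi:\W^{ev}\to K$ with $\chi(\rho(H)\nu^{ev})\neq 0$.

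Let $V$ be the simple $\W$-module whose central character is the restriction of $\chi$. It has a basis of $2^d$ joint eigenvectors of the $Y_aQ_a$, with eigenvalues $\chi(Y_aQ_a)+n_a$, where $(n_a)\in\F^d$. The algebra $\W^{ev}$ acts by $\chi$ on the vector $v$ with all $n_a=0$. A monomial outside $\W^{ev}$ changes some $n_a$, so its diagonal entries are zero. By the choice of $b_1$, the eigenvalues of $\rho(H)$ are distinct, and hence so are those of $\rho(H)^2$. The eigenvalue on $v$ is not zero. Therefore, for any $q_0$, the projection onto $v$ along the other eigenvectors is a linear combination of powers $\rho(H)^{2q}$ with $q\geq q_0$. The trace of the product of this projection with $\rho(\nu)$ is $\chi(\nu^{ev})\neq 0$. So for infinitely many $q$,
\[
\tr_V\rho(\kappa_q)=(2q+1)\tr_V\bigl(\rho(H)^{2q}\rho(\nu)\bigr)\neq 0.
\]
For such $q$, put $k=2q+d$ and $\kappa=\cl\kappa_q$. The weight system of Lemma \ref{Lweight} is non-zero on $\kappa$, while $r(\kappa)=0$ by Lemma \ref{Lobstruction}.
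\end{proof}

\end{document}
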